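# The sharp modulus exponent for Moser families of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Moser family contains an isometric copy of every arc of length one. Fässler and Orponen proved that planar Moser families have positive $p$-modulus for $p>3$, and conjectured the same for $p>2$. We prove this conjecture and its sharp analogue $p>d$ in $\mathbb R^d$. In the plane we determine the least possible modulus as $p\downarrow2$ up to a logarithmic factor. We also prove an endpoint estimate in $L^{2,q}$ for every $q<1$; it fails for $q>1$. Finally, a set containing length $\delta$ of some copy of every unit arc has measure at least $c\delta^d$, which is the optimal order.

## 1. Introduction

The $p$-modulus of a family $\Gamma$ of curves in $\mathbb R^d$, $d\ge2$, is $\operatorname{mod}_p\Gamma=\inf\int\rho^p$. The infimum is over *admissible* functions, that is, Borel $\rho\ge0$ with $\int_\gamma\rho\,d\mathcal H^1\ge1$ for all locally rectifiable $\gamma\in\Gamma$.

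Call $\Gamma$ a *Moser family* if it contains an isometric copy of every arc of length one. Call it a *graph family* if it contains an isometric copy of the graph of every $1$-Lipschitz $f:[0,1]\to[0,1]^{d-1}$. Let $m_d(p)$ be the infimum of $\operatorname{mod}_p\Gamma$ over all families of either kind.

**Previous results.** In connection with Moser's worm problem, Marstrand [M] proved that a Moser family covers a set of positive measure. Fässler and Orponen [FO] proved that $m_2(p)>0$ for $p>3$. They deduced that a planar set containing length $\delta$ of some copy of every unit arc has area at least $c_p\delta^p$, for each $p>3$. They observed that $m_2(p)=0$ for $p\le2$ and conjectured that $2$ is the true threshold. I know of no later improvement of these results. Recent work on the worm problem, such as [K], concerns convex covers and gives no modulus bounds.

**New results.**

**Theorem 1.** (a) For $d\ge2$ and $1\le p<\infty$, we have $m_d(p)>0$ if and only if $p>d$.

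(b) There is an absolute constant $c>0$ such that, for $2<p\le3$,
$$\frac{c\,(p-2)}{\log^{18}\frac2{p-2}}\le m_2(p)\le2\pi(p-2).$$

Although the modulus can vanish at $p=d$, a scale-invariant estimate survives there. Let $\rho^*$ be the nonincreasing rearrangement of $\rho$, and let
$$\|\rho\|_{d,q}=\Big(\int_0^\infty\big(t^{1/d}\rho^*(t)\big)^q\,\frac{dt}t\Big)^{1/q}$$
be its Lorentz quasinorm.

**Theorem 2.** Let $0<q<1$ if $d=2$, and $0<q<d/(2d-1)$ if $d\ge3$. For every Borel $\rho:\mathbb R^d\to[0,\infty]$ there is a $\frac12$-Lipschitz function $\mathbb R\to\mathbb R^{d-1}$ whose graph $G$ satisfies
$$\int_{\iota(G)}\rho\,d\mathcal H^1\le C_{d,q}\|\rho\|_{d,q}\qquad\text{for every isometry }\iota .$$
The statement is false for every $q>1$.

Write $|E|$ for Lebesgue outer measure. Applying Theorem 2 to the indicator of a Borel hull of $E$ gives the following.

**Corollary 3.** For every $E\subset\mathbb R^d$ there is an entire $\frac12$-Lipschitz graph $G$ with $\mathcal H^1(E\cap\iota(G))\le C_d|E|^{1/d}$ for all isometries $\iota$. In particular, if $0<\delta\le1$ and $E$ contains length $\delta$ of some copy of every unit arc, then $|E|\ge c_d\delta^d$.

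A ball of radius $\delta$ shows that this order is optimal. I do not decide whether the logarithm in Theorem 1(b) is needed, nor the remaining values of $q$ in Theorem 2. In the plane the only remaining value is $q=1$.

**Method.** As in [FO], we build a graph scale by scale, using concentration and a discretisation of the isometry group; compare also [SS]. There are three new ingredients.

- A random deformation preserves a cone of directions and acts, on average, exactly as a convolution. This removes the exceptional parallelograms responsible for the exponent $3$ in [FO].
- The Lovász local lemma replaces the union bound over isometries. This makes the estimates independent of the length of the curve, and hence scale invariant.
- The cone opens slowly, at a rate adapted to $\rho$. In the plane, two applications of the Kakeya maximal inequality select a rate for which no rotation aligns the curve with $\rho$ at too many scales.

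Logarithms are to base $2$. Unless stated otherwise, constants $C,c>0$ depend only on $d$, and on $q$ when it is present.

## 2. Standard tools

**Bounded differences** [Mc]. Let $X$ be a function of finitely many independent variables $\xi_v$. If changing $\xi_v$ changes $X$ by at most $c_v$, then $\mathbb P(X-\mathbb EX>t)\le\exp(-2t^2/\sum c_v^2)$ for $t>0$.

**The local lemma** [AS, Lemma 5.1.1]. Consider finitely many events, each determined by a specified subset of a family of independent variables. Write $\mathcal A'\sim\mathcal A$ if two distinct events share a variable. Suppose there are numbers $w(\mathcal A)\in(0,1)$ with
$$\mathbb P(\mathcal A)\le w(\mathcal A)\prod_{\mathcal A'\sim\mathcal A}(1-w(\mathcal A'))\quad\text{for all }\mathcal A.$$
Then with positive probability none of the events occurs.

**Sign patterns** [Ma, §6.1]. Any $H\ge1$ affine functions on $\mathbb R^k$ realise at most $C_kH^k$ sign vectors in $\{-,0,+\}^H$.

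**The planar Kakeya maximal inequality** (Córdoba [C]; for this form see [W, Chapter 10]). For $\psi\ge0$ on $\mathbb R^2$, $h>0$ and $0<\beta\le1$, let
$$\mathcal K_{h,\beta}\psi(\alpha)=\sup_Y\frac1h\int_Y\psi .$$
Here $Y$ ranges over rectangles of width $h$ and length $h/\beta$ pointing at angle $\alpha$. Then
$$\|\mathcal K_{h,\beta}\psi\|_{L^2[0,\pi]}\le C\sqrt{\log(2/\beta)}\,\|\psi\|_2. \tag{1}$$
The usual statement is the case $h=\beta$, and the general case follows by dilation. Covering a rectangle by boundedly many rectangles in a nearby direction also gives
$$\mathcal K_{h,\beta}\psi(\alpha)\le C\,\mathcal K_{h,\beta}\psi(\alpha')\qquad\text{if }|\alpha-\alpha'|\le2\beta. \tag{2}$$

## 3. A random deformation

Write $z=(x,y)\in\mathbb R\times\mathbb R^{d-1}$. If $\gamma$ is the graph of $f$, write $\int_\gamma F\,dx=\int F(x,f(x))\,dx$.

Let $w_1,\dots,w_d\in\mathbb R^{d-1}$ be unit vectors forming a regular simplex centred at $0$. For $d=2$ they are $\pm1$. The simplex has inradius $1/(d-1)$, so $\max_iw_i\cdot y\ge|y|/(d-1)$.

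Put $\sigma=\frac1{4(d-1)}$. For $s\in[\sigma,2\sigma]$, the functions
$$u_i(x,y)=sx-w_i\cdot y,\qquad1\le i\le d,$$
form a linear coordinate system, uniformly bi-Lipschitz in $s$, and
$$x=\frac{u_1+\dots+u_d}{sd}. \tag{3}$$
Let $e_1,\dots,e_d$ be the basis dual to $u_1,\dots,u_d$.

An *$s$-arc* is the graph of a continuous function on a compact interval along which every $u_i$ is nondecreasing. Its increments satisfy $|\Delta y|\le(d-1)s\,|\Delta x|$, so it is a $\frac12$-Lipschitz graph.

Let $\xi_{i,l}$, for $1\le i\le d$ and $l\in\mathbb Z$, be independent and uniform on $[0,1]$. Let $\chi(t)=\min\{1,(2-2|t|)_+\}$. Define
$$\eta_i(t)=\varepsilon\Big[\operatorname{dist}\Big(\sum_l\xi_{i,l}\chi(t-l),\,\mathbb Z\Big)-\frac14\Big],\qquad
\Phi(z)=z+\sum_i\eta_i(u_i(z))\,e_i .$$
Fix $\varepsilon=\varepsilon(d)>0$ so small that each $\eta_i$ is $\frac12$-Lipschitz and $|\Phi(z)-z|\le1$.

For each $t$, some coefficient $\chi(t-l)$ equals $1$. The sum inside the distance is therefore uniform modulo $1$, and so $\eta_i(t)$ is uniform on $[-\varepsilon/4,\varepsilon/4]$ for every $t$. Thus $\Phi(z)-z$ has a law $\kappa_s$ independent of $z$. It is the uniform probability measure on a symmetric parallelepiped in the unit ball.

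**Lemma 4.** Let $\sigma\le s'<s\le2\sigma$, let $\gamma$ be an $s'$-arc, and define $\Phi$ using $s$. Then $\Phi\gamma$ is an $s$-arc, and for continuous $F$,
$$\mathbb E\int_{\Phi\gamma}F\,dx=\int_\gamma F*\kappa_s\,dx .$$

*Proof.* Along $\gamma$, the coordinates associated with $s$ satisfy
$$du_i/dx\ge s-s'. \tag{4}$$
Hence each $u_i\circ\Phi=u_i+\eta_i(u_i)$ increases strictly along $\gamma$. By (3), so does $x\circ\Phi$. Thus $\Phi\gamma$ is an $s$-arc. Changing variables,
$$\int_{\Phi\gamma}F\,du_i=\int_\gamma F(\Phi(z))\,\big(1+\eta_i'(u_i(z))\big)\,du_i .$$

Fix $t\notin\frac12\mathbb Z$. Almost surely $\eta_i$ is differentiable at $t$. If $H$ is continuous with primitive $\widetilde H$, dominated convergence gives
$$\mathbb E\big[H(\eta_i(t))\,\eta_i'(t)\big]=\frac d{dt}\,\mathbb E\,\widetilde H(\eta_i(t))=0,$$
because the law of $\eta_i(t)$ does not depend on $t$.

Apply this conditionally on the functions $\eta_{i'}$, $i'\ne i$. The term containing $\eta_i'$ then has mean zero, so $\mathbb E\int_{\Phi\gamma}F\,du_i=\int_\gamma F*\kappa_s\,du_i$. Sum over $i$ and use (3). ∎

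## 4. One scale

Keep the setting of Lemma 4, and suppose that $s-s'\ge\sigma\beta/4$, where $0<\beta\le1$. For $v=(i,l)$ define the *piece*
$$\gamma_v=\{z\in\gamma:|u_i(z)-l|\le1\}.$$
We retain only the finitely many $v$ with $\gamma_v\ne\emptyset$. Write $E^+$ for the closed $4$-neighbourhood of $E$. The pieces have three properties.

- Changing $\xi_v$ changes $\Phi|_\gamma$ only on $\gamma_v$.
- By (4), $\gamma_v$ is a subarc of length at most $C/\beta$.
- The sets $\gamma_v^+$ have bounded overlap, since $|u_i-l|\le C$ on $\gamma_{(i,l)}^+$.

**Lemma 5.** Let $\phi\ge0$ be $C_0$-Lipschitz and supported in the unit ball. For finitely many integers $n\ge1$, let $\psi_n\in C_c(\mathbb R^d)$ satisfy $0\le\psi_n\le1$ and $\int\psi_n\le2^{dn}$. Put $L_n=n+\log(1/\beta)$.

There is a realisation of $\Phi$ such that, for every $n$ and every isometry $\iota$, the function $F=\psi_n\circ\iota$ satisfies
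$$\int_{\Phi\gamma}F*\phi\,dx\le\int_\gamma F*\phi*\kappa_s\,dx+C(\beta+n^{-2})\int_{\gamma^+}F+CL_n^4\max_v\int_{\gamma_v^+}F+Cn^2 .$$
The constant depends only on $d$ and $C_0$. In particular, it does not depend on the length of $\gamma$.

*Proof.* **Step 1: layers.** The random function
$$D(z)=\int_{\Phi\gamma}\phi(z'-z)\,dx(z')$$
is bounded by $C$, is $C$-Lipschitz, and vanishes outside the $2$-neighbourhood of $\gamma$. Changing $\xi_v$ changes $D$ only in the $2$-neighbourhood of $\gamma_v$.

Tile $\mathbb R^d$ by cubes $Q$ of diameter $1$, with centres $z_Q$. For $m\ge0$, the *layer* $\mathcal P_{n,m}$ consists of the cubes with
$$2^{-m-1}<\int_Q\psi_n\le2^{-m}.$$
Only finitely many layers are nonempty. Fix one, and suppress its indices where convenient. Put
$$R=R_{n,m}=2^{n+m}/\beta\ge2,\qquad\text{so that}\qquad\#\mathcal P\le2^{dn+m+1}\le R^{d+1}.$$
For an isometry $g$ define
$$X_g=\sum_{Q\in\mathcal P}\int_Q\psi_n(z)D(gz)\,dz,\qquad N_v(g)=\#\{Q\in\mathcal P:\operatorname{dist}(gz_Q,\gamma_v)\le3\}.$$
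Then $N_v(g)\le C/\beta$, and changing $\xi_v$ changes $X_g$ by at most $C2^{-m}N_v(g)$. For $g=\iota^{-1}$, the sum of $X_g$ over $m$ is $\int_{\Phi\gamma}F*\phi\,dx$.

**Step 2: discretising the isometries.** Let $\tau=R^{-d}$. Take a second grid, of half-open cubes of diameter $\tau/2$. Call one of these cubes a *cell* if it meets the closed $3$-neighbourhood of $\gamma$. The *signature* of $g$ records:

- for each $Q\in\mathcal P$, the cell containing $gz_Q$, or the fact that there is none;
- the entries of the linear part of $g$, rounded down to multiples of $\tau/d$.

There are finitely many signatures. Choose one representative isometry for each.

Suppose $g$ has representative $g_0$. If $gz_Q$ lies in a cell, then $g_0z_Q$ lies in the same cell, and $|gz-g_0z|\le\tau$ on $Q$. The other cubes contribute to neither $X_g$ nor $X_{g_0}$. Hence, for every realisation,
$$|X_g-X_{g_0}|\le C\tau\int\psi_n\le C2^{-m}. \tag{5}$$

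**Step 3: a local count.** We claim that, for some $C_1=C_1(d)$ and every $v$,
$$\#\{\text{representatives }g:N_v(g)>0\}\le R^{C_1}. \tag{6}$$

Fix a $1$-net of $\gamma_v$ with at most $C/\beta$ points. If $N_v(g)>0$, then $|gz_{Q_0}-z_0|\le4$ for some $Q_0\in\mathcal P$ and some net point $z_0$. There are at most $R^C$ pairs $(Q_0,z_0)$. Fix one, and consider only the isometries satisfying this inequality.

If $gz_Q$ lies in a cell, it is within distance $4$ of some $z\in\gamma$. Since $g$ preserves distances,
$$\big|\,|z-z_0|-|z_Q-z_{Q_0}|\,\big|\le8. \tag{7}$$
Along a $\frac12$-Lipschitz graph, on either side of $z_0$, the distance $|z-z_0|$ grows with $|x-x_0|$ at rate at least $(1-\frac14)/\sqrt{1+\frac14}>\frac12$. So (7) confines $z$ to two subarcs of bounded length. The cell containing $gz_Q$, if there is one, therefore belongs to a list of at most $C\tau^{-d}$ cells that does not depend on $g$.

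Regard $g$ as a point of the space $\mathbb R^{d^2+d}$ of affine maps. Whether $gz_Q$ lies in a given cell is decided by the signs of $2d$ affine functions of $g$. The rounded matrix entries are decided by at most $C/\tau$ further affine functions. Thus the signature is determined by the signs of at most $R^C$ fixed affine functions. The bound on sign patterns proves (6).

**Step 4: the local lemma.** For a representative $g_0$, put
$$S=\sum_vN_v(g_0),\qquad B=\max_vN_v(g_0)\le C/\beta.$$
If $S=0$, then $X_{g_0}=0$. Otherwise consider the event
$$\mathcal A=\Big\{X_{g_0}-\mathbb EX_{g_0}>2^{-m}\big(\beta S+K'\sqrt{SB\log R}\big)\Big\}.$$
It is determined by the variables with $N_v(g_0)>0$, of which there are at most $S$. Since $\sum_vN_v(g_0)^2\le SB$, the bounded differences inequality gives
$$\mathbb P(\mathcal A)\le\exp\big(-c\beta^2S/B-c(K')^2\log R\big)\le e^{-c_1\beta^3S}R^{-K}. \tag{8}$$
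Here $c_1>0$ does not depend on $K'$, and any prescribed $K$ is obtained by taking $K'$ large.

Consider these events for all layers and all representatives together. Give each the weight $w(\mathcal A)=R^{-K}$, where $R$ belongs to its own layer. Fix $K\ge C_1+3$, independently of $\beta$, so large that
$$\sum_{n\ge1,\,m\ge0}R_{n,m}^{C_1-K}\le\tfrac12c_1\beta^3 .$$
By (6), this bounds the total weight of the events involving any one variable. Since $1-w\ge e^{-2w}$ for $0\le w\le\frac12$,
$$\prod_{\mathcal A'\sim\mathcal A}(1-w(\mathcal A'))\ge e^{-c_1\beta^3S}.$$
By (8) the local lemma applies. Fix a realisation in which none of the events occurs.

**Step 5: summing the layers.** Fix $n$ and $\iota$, and put $g=\iota^{-1}$. Let $S_m,B_m$ be the quantities belonging to the representative $g_0$ of $g$ in layer $m$. By (5) and the arithmetic–geometric mean inequality, in that layer
$$X_g-\mathbb EX_g\le C2^{-m}\big[1+(\beta+n^{-2})S_m+n^2(L_n+m)B_m\big]. \tag{9}$$

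If $Q$ is counted by $N_v(g_0)$, then $gQ\subset\gamma_v^+$ and $\int_{gQ}F>2^{-m-1}$. Put $b=\max_v\int_{\gamma_v^+}F$. For fixed $n$ the layers are disjoint, and the sets $\gamma_v^+$ have bounded overlap. Therefore
$$\sum_m2^{-m}S_m\le C\int_{\gamma^+}F,\qquad2^{-m}B_m\le C\min\{b,2^{L_n-m}\}.$$
Splitting the sum at $m=2L_n$ gives
$$\sum_{m\ge0}(L_n+m)\min\{b,2^{L_n-m}\}\le CL_n^2b+C.$$
Now sum (9) over $m$, use $n\le L_n$, and evaluate the total expectation by Lemma 4. ∎

## 5. All scales

Put $h_k=2^{-k}$. In this section and the next, fix $T>0$, a finite nonempty set $J\subset\mathbb Z$ with minimum $j_0$, and functions
$$\psi_j\in C_c(\mathbb R^d),\qquad0\le\psi_j\le1,\qquad\int\psi_j\le h_j^d\qquad(j\in J).$$

**Proposition 6.** Let $\beta_k>0$ for $k>j_0$, and $s_k\in[\sigma,2\sigma]$ for $k\ge j_0$, satisfy
$$\sum_k\beta_k\le1,\qquad s_k-s_{k-1}\ge\sigma\beta_k/4 .$$
Put $L_{j,k}=k-j+\log(1/\beta_k)$. There is a $\frac12$-Lipschitz graph $\gamma$ over $[-T,T]$ such that, for every $j\in J$ and every isometry $\iota$ with linear part $O$,
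$$\int_\gamma\psi_j\circ\iota\,dx\le Ch_j+C\sum_{k>j}L_{j,k}^4\,b_{j,k}(O), \tag{10}$$
where the numbers $b_{j,k}(O)\ge0$ satisfy
$$b_{j,k}(O)\le C\min\{h_k/\beta_k,\ h_k^{1-d}h_j^d\}. \tag{11}$$
If $d=2$, $s_k=\tan\theta_k$, and $O(1,0)=(\cos\alpha,\sin\alpha)$, then also
$$b_{j,k}(O)\le C\sum_\pm\mathcal K_{h_k,\beta_k}\psi_j(\alpha\pm\theta_k). \tag{12}$$

*Proof.* Let $\nu_k$ be the image of $\kappa_{s_k}$ under dilation by $h_k$, and set
$$\phi_k=\nu_{k+1}*\nu_{k+2}*\cdots .$$
This is a probability measure supported in $B(0,h_k)$, and $\phi_{k-1}=\phi_k*\nu_k$. Its first factor has density at most $Ch_k^{-d}$, and the gradient of its second factor has total variation at most $C/h_k$. Hence $\phi_k$ has a density that is bounded by $Ch_k^{-d}$ and is $Ch_k^{-d-1}$-Lipschitz.

Let $\gamma_{j_0}$ be a horizontal segment over $[-T-2h_{j_0},T+2h_{j_0}]$. Given the $s_{k-1}$-arc $\gamma_{k-1}$, dilate by $1/h_k$ and apply Lemma 5 with $s'=s_{k-1}$, $s=s_k$ and $\beta=\beta_k$. Use the kernel $h_k^d\phi_k(h_k\,\cdot)$ and the functions $\psi_j(h_k\,\cdot)$ for $j<k$, indexed by $n=k-j$. Dilating back gives an $s_k$-arc $\gamma_k$.

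Step $k$ moves points by at most $h_k$. So the domains of all the arcs contain $[-T-h_{j_0},T+h_{j_0}]$, and over $[-T,T]$ the arcs converge uniformly to a $\frac12$-Lipschitz graph $\gamma$.

Fix $j$ and $O$. With suprema taken over isometries having linear part $O$, define
$$M_k=\sup_\iota\int_{\gamma_k}(\psi_j\circ\iota)*\phi_k\,dx,\qquad b_{j,k}(O)=\sup_\iota\max_U\,h_k^{1-d}\int_U\psi_j\circ\iota .$$
Here $U$ ranges over the $4h_k$-neighbourhoods of the pieces of $\gamma_{k-1}$ used at step $k$.

Each $U$ has volume at most $Ch_k^d/\beta_k$. Together with the bounds on $\psi_j$, this gives (11). If $d=2$, one of the functions $s_kx\mp y$ varies by at most $2h_k$ on each piece. Thus $\iota(U)$ is covered by boundedly many $h_k\times h_k/\beta_k$ rectangles at angle $\alpha+\theta_k$ or $\alpha-\theta_k$. This gives (12).

To prove (10), let $F=\psi_j\circ\iota$, let $k>j$, and let $\Omega$ be the $4h_k$-neighbourhood of $\gamma_{k-1}$. For every $w\in\mathbb R^d$ we have
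$$\int_{\gamma_{k-1}}(F*\phi_{k-1})(z+w)\,dx(z)\le M_{k-1}.$$
Integrate over $|w|\le8h_k$. Since $\phi_{k-1}*1_{B(0,8h_k)}\ge1_{B(0,6h_k)}$, we obtain
$$Ch_k^dM_{k-1}\ge\int_{\gamma_{k-1}}F*1_{B(0,6h_k)}\,dx\ge h_k\int_\Omega F .$$
Thus $h_k^{1-d}\int_\Omega F\le CM_{k-1}$. The conclusion of Lemma 5, scaled back, now gives
$$M_k\le\big(1+C\beta_k+C(k-j)^{-2}\big)M_{k-1}+CL_{j,k}^4b_{j,k}(O)+C(k-j)^2h_k .$$

The product of the factors multiplying $M_{k-1}$ is bounded, and $\sum_{k>j}(k-j)^2h_k\le Ch_j$. The size and support of $\phi_j$ give the initial bound $M_j\le Ch_j^{1-d}\int\psi_j\le Ch_j$. Hence every $M_k$, $k\ge j$, is bounded by the right side of (10). Finally, $F*\phi_k\to F$ uniformly, and (10) follows. ∎

## 6. Choosing how the cone opens

For a nonnegative sequence $a=(a_j)$, let $\Theta(a)$ denote either of the following quantities:

**(I)** $\Theta(a)=\big(\sum_ja_j^q\big)^{1/q}$, where $d\ge2$ and $0<q<d/(2d-1)$;

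**(II)** $\Theta(a)=\big(A\sum_ja_j\log^{18}(2A/a_j)\big)^{1/2}$, where $d=2$ and $A=\sum_ja_j$.

Zero terms are omitted. Both quantities are homogeneous of degree one, and neither increases when terms are deleted.

**Proposition 7.** Given $a_j>0$ for $j\in J$, there is a $\frac12$-Lipschitz graph $\gamma$ over $[-T,T]$ with
$$\sup_\iota\sum_{j\in J}a_j2^j\int_\gamma\psi_j\circ\iota\,dx\le C\,\Theta(a).$$

*Proof.* In each case we will choose a positive probability vector $(\lambda_j)_{j\in J}$. For $k>j_0$ we then put
$$\beta_k=\frac12\sum_{j\in J,\ j<k}\frac{\lambda_j}{(k-j)^2},\qquad t_k=\sum_{j_0<i\le k}\beta_i,\qquad\Lambda_k=\log\frac2{\beta_k},$$
and $t_{j_0}=0$. Note that $\sum\beta_k=\pi^2/12<1$. Writing $n=k-j\ge1$, we have
$$\lambda_j\le2n^2\beta_k,\qquad L_{j,k}\le n+\Lambda_k. \tag{13}$$

**Case (I).** Normalise $\sum a_j^q=1$. Apply Proposition 6 with $\lambda_j=a_j^q$ and $s_k=\sigma(1+t_k)$.

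Put $\mu=1/q-1$, so that $\mu>1-1/d$. Choose $\zeta$ with $1-1/d<\zeta<\min\{1,\mu\}$. A weighted geometric mean of the two bounds in (11) gives
$$2^jb_{j,k}(O)\le C2^{-n(d\zeta-d+1)}\beta_k^{-\zeta},$$
where $d\zeta-d+1>0$. By (13),
$$L_{j,k}^4\beta_k^{-\zeta}\le Cn^4\beta_k^{-\mu}\le Cn^{4+2\mu}\lambda_j^{-\mu}.$$
Thus (10) yields $2^j\int_\gamma\psi_j\circ\iota\,dx\le C\lambda_j^{-\mu}$. This suffices, since $\sum a_j\lambda_j^{-\mu}=\sum a_j^q=1$.

**Case (II).** Normalise $A=1$, so that $\Theta(a)\ge1$, and take $\lambda_j=a_j$. Define the $\pi$-periodic functions
$$V_k=\sum_{j\in J,\ j<k}\lambda_j2^jL_{j,k}^4\,\mathcal K_{h_k,\beta_k}\psi_j .$$
They do not depend on the slopes $s_k$, which we have yet to choose. We have $\|\psi_j\|_2\le2^{-j}$ and $\mathcal K_{h_k,\beta_k}\psi_j\le h_k/\beta_k$. So (1) and (13) give
$$\|V_k\|_{L^2[0,\pi]}\le C\beta_k\sum_{n\ge1}n^2(n+\Lambda_k)^4\min\{\Lambda_k^{1/2},2^{\Lambda_k-n}\}\le C\beta_k\Lambda_k^{15/2}. \tag{14}$$

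For $|\omega|\le1$, put
$$W(\omega)=\sup_\alpha\sum_kV_k(\alpha+\omega t_k).$$
We bound $W$ by a second application of (1), this time in the $(t,\alpha)$-plane. For integers $r\ge1$, let $\delta_r=2^{-r}$ and $I_r=\{k:\delta_r<\beta_k\le2\delta_r\}$. Define
$$H_r(t,\alpha)=\sum_{k\in I_r}\beta_k^{-1}\,1_{(t_{k-1},t_k]}(t)\,1_{[-1,5]}(\alpha)\,V_k(\alpha).$$
By (14),
$$\|H_r\|_2^2\le C\sum_{k\in I_r}\beta_k\Lambda_k^{15}.$$

If $k\in I_r$, $t\in(t_{k-1},t_k]$ and $0\le y\le\delta_r$, then $|\omega t+y-\omega t_k|\le2\beta_k$. Hence (2) gives, for $\alpha\in[0,\pi]$,
$$\sum_{k\in I_r}V_k(\alpha+\omega t_k)\le\frac C{\delta_r}\int_0^1\!\!\int_0^{\delta_r}H_r(t,\alpha+\omega t+y)\,dy\,dt\le C\,\mathcal K_{\delta_r,\delta_r}H_r(\arctan\omega).$$
Since $\Lambda_k\ge r$ on $I_r$, inequality (1) and Cauchy–Schwarz give
$$\|W\|_{L^2[-1,1]}\le C\sum_rr^{1/2}\|H_r\|_2\le C\sum_r\frac1r\Big(\sum_{k\in I_r}\beta_k\Lambda_k^{18}\Big)^{1/2}\le C\Big(\sum_k\beta_k\Lambda_k^{18}\Big)^{1/2}.$$
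By the definition of $\beta_k$ and (13),
$$\sum_k\beta_k\Lambda_k^{18}\le\sum_j\sum_{n\ge1}\frac{\lambda_j}{n^2}\log^{18}\frac{4n^2}{\lambda_j}\le C\,\Theta(a)^2 .$$

We can therefore choose $\omega\in[\frac1{10},\frac15]$ with $W(\omega)+W(-\omega)\le C\Theta(a)$. Set $\theta_k=\frac14+\omega t_k$ and $s_k=\tan\theta_k$. Then $s_k\in[\frac14,\frac12]=[\sigma,2\sigma]$ and $s_k-s_{k-1}\ge\beta_k/10$, so Proposition 6 applies. By (10) and (12), for every isometry $\iota$,
$$\sum_ja_j2^j\int_\gamma\psi_j\circ\iota\,dx\le C+C\sum_\pm\sum_kV_k(\alpha\pm\theta_k)\le C\big(1+W(\omega)+W(-\omega)\big).$$
The right side is at most $C\Theta(a)$. ∎

**Proposition 8.** For $j\in\mathbb Z$, let $E_j$ be Borel sets with $|E_j|<2^{-jd}$, and let $a_j\ge0$ with $0<\Theta(a)<\infty$. There is an entire $\frac12$-Lipschitz graph $G$ with
$$\sup_\iota\sum_ja_j2^j\,\mathcal H^1(E_j\cap\iota(G))\le C\,\Theta(a).$$

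*Proof.* Enlarge the $E_j$ to open sets satisfying the same measure bounds. Choose nonnegative $\psi_j^{(r)}\in C_c$ increasing to $1_{E_j}$ as $r\to\infty$. For large $r$, apply Proposition 7 to these functions with $T=r$ and $J=\{j:|j|\le r,\ a_j>0\}$. This gives the graph of a function $f_r$.

The conclusion of Proposition 7 is invariant under translating the graph, so we may assume $f_r(0)=0$. By Arzelà–Ascoli, a subsequence converges locally uniformly to a $\frac12$-Lipschitz function $f$ on $\mathbb R$. For fixed $\iota$ and $r_0$, and all large $r$,
$$\sum_{|j|\le r_0}a_j2^j\int_{-r_0}^{r_0}\psi_j^{(r_0)}\big(\iota(x,f_r(x))\big)\,dx\le C\,\Theta(a).$$
Let $r\to\infty$ along the subsequence, and then let $r_0\to\infty$ using monotone convergence. The result follows because $d\mathcal H^1\le2\,dx$ on the graph of $f$. ∎

## 7. Proofs of the theorems

Let $\rho\ge0$ be Borel, with finite nonzero norm in $L^p$ or in $L^{d,q}$. Put
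$$r_j=\rho^*(2^{-(j+1)d}),\qquad E_j=\{\rho>r_j\},\qquad a_j=2^{-j}r_{j+1}.$$
Then $|E_j|<2^{-jd}$. The sequence $(r_j)$ is nondecreasing, eventually positive, and tends to $0$ as $j\to-\infty$. For every $i\in\mathbb Z$,
$$\rho\le r_i+\sum_{j\ge i}a_j2^j1_{E_j}\qquad\text{at every point.} \tag{15}$$
Indeed, if $\rho(z)>r_i$, then either $r_j<\rho(z)\le r_{j+1}$ for some $j\ge i$, or $z$ lies in every $E_j$ and the sum is infinite. Since $\rho^*$ is nonincreasing, comparison of sums with integrals gives
$$\Big(\sum_ja_j^q\Big)^{1/q}\le C\|\rho\|_{d,q},\qquad\sum_j2^{j(p-d)}a_j^p\le C\|\rho\|_p^p. \tag{16}$$

### The estimate in Theorem 2

Suppose $0<\|\rho\|_{d,q}<\infty$, and let $i\to-\infty$ in (15). For $d\ge3$, the result follows from (16) and Proposition 8 in case (I).

For $d=2$, use case (II). Normalise $\sum a_j^q=1$, so that $A\le1$. Since $t\log^{18}(2/t)\le Ct^q$ on $(0,1]$,
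$$\Theta(a)^2\le CA^2\sum_j(a_j/A)^q=CA^{2-q}\le C,$$
as required.

If $\rho=0$ almost everywhere, apply the result just proved to $\infty\cdot1_{\{\rho>0\}}+1_{B(0,1)}$. Every copy of the resulting graph meets $\{\rho>0\}$ in length zero. The case of infinite norm is trivial.

### The lower bounds in Theorem 1

Let $p>d$, and let $\Gamma$ be a Moser family or a graph family. For every entire $\frac12$-Lipschitz graph $G$, the family $\Gamma$ contains a copy of a subarc of $G$ of length at most $2$. For a graph family, use the part of $G$ over $[0,1]$, translated so that $f(0)=(\frac12,\dots,\frac12)$.

Let $\|\rho\|_p=1$, so that $r_0\le2$. For $j\ge0$ put $\tilde a_j=a_j+(j+1)^{-2}$, and for $j<0$ put $\tilde a_j=0$. By (15) with $i=0$ and Proposition 8, some $\gamma\in\Gamma$ satisfies
$$\int_\gamma\rho\,d\mathcal H^1\le4+C\,\Theta(\tilde a). \tag{17}$$
If the right side is at most $Z$ for all such $\rho$, then $\operatorname{mod}_p\Gamma\ge Z^{-p}$ by homogeneity. (An admissible function may be assumed to have nonzero norm, by adding an arbitrarily small multiple of $1_{B(0,1)}$.)

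*Part (a).* By (16), $a_j\le C2^{-j(1-d/p)}$. Fix $q=q(d)$ with $\frac12<q<d/(2d-1)$. Then $\sum\tilde a_j^q$ is bounded in terms of $d$ and $p$. Using case (I) in (17), we get $m_d(p)>0$.

*Part (b).* Let $d=2$ and $N=1/(p-2)\ge1$. The conjugate exponent satisfies $p'/p\ge\frac12$ and $1/p'=\frac12+\frac1{2pN}$, so $N^{1/p'}\le C\sqrt N$. For $u\in\{0,18\}$, Hölder's inequality and (16) give
$$\sum_{j\ge0}a_j\log^u\big(N(j+2)\big)\le C\Big(\sum_{j\ge0}2^{-j/(2N)}\log^{up'}\big(N(j+2)\big)\Big)^{1/p'}\le C\sqrt N\log^u(2N).$$
The added terms $(j+1)^{-2}$ contribute at most $C\log^u(2N)$, so the same bound holds for $\tilde a$.

Taking $u=0$ gives $\tilde A=\sum\tilde a_j\le C\sqrt N$. Consequently $\log(2\tilde A/\tilde a_j)\le C\log(N(j+2))$. Taking $u=18$, we obtain in case (II)
$$\Theta(\tilde a)\le C\sqrt N\log^9(2N).$$
Therefore
$$m_2(p)\ge\big(C\sqrt N\log^9(2N)\big)^{-2-1/N}\ge\frac c{N\log^{18}(2N)}.$$

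### Sharpness

As in [FO], consider the family $\Gamma_0$ of rectifiable arcs of length at least $1$ starting at the origin. It is both a Moser family and a graph family. If $\varphi\ge0$ is nonincreasing, parametrisation by arc length shows that
$$\int_\gamma\varphi(|z|)\,d\mathcal H^1\ge\int_0^1\varphi(t)\,dt\qquad(\gamma\in\Gamma_0).$$

First take $\varphi(t)=1/(t\ln(e/t))$ for $t\le1$, and $\varphi(t)=0$ for $t>1$. Its integral is infinite, while $\varphi(|z|)$ belongs to $L^p$ for $p\le d$ and to $L^{d,q}$ for $q>1$. Every positive multiple of $\varphi(|z|)$ is admissible, so $m_d(p)=0$ for $p\le d$. Every graph has a translate through the origin, so the estimate in Theorem 2 fails for $q>1$.

Next let $d=2$, $p>2$ and $\nu=(p-2)/(p-1)$. Take $\varphi(t)=\nu t^{\nu-1}$ for $t\le1$, and $\varphi(t)=0$ for $t>1$. Then $\varphi(|z|)$ is admissible, and
$$m_2(p)\le\int\varphi(|z|)^p\,dz=2\pi\nu^{p-1}\le2\pi(p-2).$$
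This completes the proofs of Theorems 1 and 2. ∎
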